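\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}
\usepackage[UKenglish]{babel}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\p}{\overline{p}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}

\title{A Short Proof of the Instability of all Backoff Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

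\begin{document}
\maketitle

\begin{abstract}
We give a short proof that every backoff protocol is unstable at every positive arrival rate. This was conjectured by Aldous in 1987 and was recently proved, by a long argument, by Goldberg and Lapinskas. In a backoff protocol, a message that has collided $k$ times is sent to a shared channel with probability~$p_k$ at each step, and it leaves the system when it is the only message sent. Our proof truncates the mean waiting times $1/p_k$ at a large constant. The sum of the first $k$ truncated waiting times bounds the cost of making one message collide $k$ times. The same sum measures how reliably the messages with fewer than $k$ collisions keep a congested channel congested. Comparing the two estimates shows that either a single message has infinite expected delay, or congestion lasts forever with positive probability. The proof is self-contained apart from textbook facts about probability.
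\end{abstract}

\section{Introduction}\label{sec:intro}

In a \emph{multiple-access channel}, users who cannot coordinate with each other compete to transmit messages in discrete time steps. A message gets through if it is the only one sent during its step. When two or more are sent together they \emph{collide}, and all of them have to try again. A \emph{backoff protocol} decides when to try again using only the number of collisions so far. It is specified by a \emph{send sequence} $\p=(p_0,p_1,p_2,\ldots)$, where $p_k$ is the probability that a message with $k$ past collisions is sent at a given step. The standard example is \emph{binary exponential backoff}, in which $p_k=2^{-k}$.

We work in Kelly's model~\cite{Kelly}, in which a Poisson number of new messages, with mean~$\lambda$, arrives at each step. The resulting Markov chain is called a \emph{backoff process}, and it is \emph{stable} if it is positive recurrent. Aldous~\cite{Aldous} proved that binary exponential backoff is unstable however small $\lambda$ is, and he conjectured that no other send sequence does better. The conjecture stood for almost forty years, until Goldberg and Lapinskas proved the following theorem.

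\begin{theorem}[Goldberg and Lapinskas~\cite{GL}]\label{thm:goal}
For every send sequence~$\p$ and every birth rate $\lambda>0$, the corresponding backoff process is not positive recurrent.
\end{theorem}

The contribution of this paper is a much simpler proof of Theorem~\ref{thm:goal}. Section~\ref{sec:sketch} defines the process and outlines the argument. Section~\ref{sec:context} reviews earlier results and says which ideas are taken from them. Section~\ref{sec:related} mentions work in other models, and Section~\ref{sec:outline} is a guide to the remaining sections.

\subsection{Proof sketch}\label{sec:sketch}

As in~\cite{Aldous,GL}, we view messages as balls, and we keep a ball that has collided $j$ times in bin~$j$.

\begin{definition}\label{def:backoff}
Fix a birth rate $\lambda>0$ and a send sequence~$\p$, with every $p_j\in(0,1]$. The \emph{weight} of bin~$j$ is $W_j=1/p_j$. The \emph{backoff process} starts with all of the bins $0,1,2,\ldots$ empty. Each step $t=1,2,\ldots$ has three parts.
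\begin{enumerate}[(i)]
\item An independent Poisson number of balls, with mean~$\lambda$, are \emph{born} into bin~$0$.
\item For every~$j$, each ball in bin~$j$ \emph{sends}, independently, with probability~$p_j$.
\item If exactly one ball sends then it \emph{escapes} from the system. Otherwise, every ball that sends moves up by one bin.
\end{enumerate}
A ball is \emph{present at step~$t$} if it is in the system between parts (i) and~(ii) of that step. The \emph{noise}~$N_t$ is the sum of the send probabilities of these balls. The \emph{return time}~$\tau$ is the least $t\geq1$ such that all bins are empty after step~$t$, or $\infty$ if there is no such~$t$.
\end{definition}

Stability means that the empty state is positive recurrent, so our task is to prove that $\E[\tau]=\infty$. (Remark~\ref{rem:states} deals with the other states.)

The starting point is that jamming the channel has a sublinear cost. The balls born during an interval of $w$ steps cause a collision at every step of that interval with probability $e^{-o(w)}$. We take $\eps=\lambda/100$ and fix a constant~$w$ for which this probability is at least $e^{-\eps w}$. The rest of the proof consists of two estimates involving the sum
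\[
A_k=\sum_{j<k}\min\{W_j,w\}.
\]

The first estimate follows a single ball. To get this ball into bin~$k$, the channel only has to be jammed when the ball sends. Its first $k$ sends can be covered by at most $1+A_k/w$ intervals of length~$w$, in expectation, and disjoint intervals jam themselves independently. So the ball reaches bin~$k$ with probability $\Omega(e^{-\eps A_k})$, and then it waits there for $W_k$ steps on average. This gives $\E[\tau]=\infty$ if there are infinitely many bins~$k$ with $W_k>e^{2\eps A_k}$. We call such bins \emph{traps}.

The second estimate concerns the whole population. Give a ball in bin~$j<k$ the score $\min\{1,wp_j\}$, so that the noise is at least $1/w$ times the total score. If nothing escapes and the bins have had time to fill, then the total score has mean $\Omega(\lambda A_k)$. Since no ball scores more than~$1$, the total falls far below its mean with probability only $e^{-\Omega(\lambda A_k)}$, \emph{where the implied constants do not depend on~$w$}. At step~$t$ we choose~$k$ so that $\lambda A_k\approx24\log t$, which makes these failure probabilities summable. If there are finitely many traps then the first $k$ bins have weight at most~$\sqrt t$, so they do have time to fill. Finally, noise $(2/w)\log t$ limits the escape probability to $O(t^{-1/w})$ per step, and this is too small to drain $O(\log t)$ bins. So the noise sustains itself, and $\tau=\infty$ with positive probability.

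\subsection{Context}\label{sec:context}

Kelly and MacPhee~\cite{KM} determined when only finitely many messages get through. Their result implies instability for all $\lambda>0$ when $\log W_j=o(j)$. Goldberg, Jerrum, Kannan and Paterson~\cite{GJKP} proved instability for all send sequences when $\lambda\geq0.42$. Goldberg and Lapinskas first proved the conjecture outside a restricted class of send sequences~\cite{GL-old}, and then in full~\cite{GL}.

The proof in~\cite{GL} starts with reductions that rely on~\cite{KM} and~\cite{GL-old}. It then classifies bins as covered, weakly exposed or strongly exposed. If infinitely many bins are strongly exposed, it drives one ball quickly into a heavy bin during a single long jam. Otherwise it proves transience, by coupling the backoff process with a volume process and a sequence of escape processes, which communicate through a system of high-level states. Most of that machinery is needed for the weakly exposed bins, at which the noise repeatedly collapses and has to recover.

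Several of our ingredients come from these papers. The Poisson count of sends in Lemma~\ref{lem:jam} is the one studied by Kelly and MacPhee~\cite{KM}. Comparing with a channel from which nothing escapes, and maintaining logarithmic noise with summable failure probability, is Aldous's strategy~\cite{Aldous}. Bounding the return time by following one ball into a heavy bin is the idea behind \cite[Lemma~7]{GL-old}, which is credited there to the authors of~\cite{GJKP}. It is developed further in \cite[Section~7]{GL}, which also uses Harris's inequality to bound the probability of a jam from below. Conditioning on an unlikely start, and then treating the population as a Poisson ``volume'' minus the balls that have escaped, is the approach of \cite[Sections~8--16]{GL}.

What is new here is to jam many separate intervals of one fixed length~$w$, and to truncate the bin weights at the same~$w$ when measuring the population. This makes the single-ball argument strong enough that, in the remaining case, we never have to analyse a collapse of the noise. None of the results of \cite{Aldous,GJKP,GL-old,GL,KM} is used in the proof.

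\subsection{Related work}\label{sec:related}

Backoff can be stable in other models. If messages queue at a fixed number of stations, then H\r{a}stad, Leighton and Rogoff~\cite{HLR} showed that superlinear polynomial backoff is stable for every arrival rate below~$1$. For finitely many messages with adversarial arrival times, Cai et al.~\cite{CCDKPP} study how the achievable latency depends on access to a global clock. A fuller account of these and other settings is given in \cite[Section~1.3]{GL}.

\subsection{Organisation of the paper}\label{sec:outline}

Section~\ref{sec:prelim} states the standard facts that we use and builds the process from independent schedules. Section~\ref{sec:jam} chooses~$w$ and defines traps. Sections~\ref{sec:infinite} and~\ref{sec:finite} treat the cases of infinitely many and finitely many traps, and can be read in either order. Section~\ref{sec:main} deduces Theorem~\ref{thm:goal}, and Section~\ref{sec:discussion} describes what the proof leaves open.

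\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and standard facts}

The send sequence~$\p$ and the birth rate $\lambda>0$ are fixed from now on, and the meaning of ``sufficiently large'' depends only on them. Logarithms are natural. An \emph{interval} is a finite set of consecutive steps.

Besides the inequalities of Markov and Jensen, we need two standard facts. The first is \emph{Poisson splitting}: if a Poisson number of items are sorted into classes, independently and with the same distribution, then the class sizes are independent Poisson variables. The second is Harris's inequality~\cite{Harris}; see also \cite[Theorem~2.15]{BLM}.

\begin{lemma}[Harris's inequality]\label{lem:Harris}
Let $Z_1,\ldots,Z_m$ be independent real random variables. Let $\calA_1,\ldots,\calA_r$ be events whose indicators are non-decreasing functions of $(Z_1,\ldots,Z_m)$. Then $\Pr(\calA_1\cap\cdots\cap\calA_r)\geq\Pr(\calA_1)\cdots\Pr(\calA_r)$.
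\end{lemma}

\subsection{Schedules}\label{sec:schedules}

It is convenient to decide in advance when each ball would send if it never escaped.

\begin{definition}\label{def:schedule}
A \emph{schedule} is a sequence $G_0,G_1,\ldots$ of independent geometric variables on $\{1,2,\ldots\}$ with $\E[G_j]=W_j$. We write $T_j=G_0+\cdots+G_j$. Every ball is given its own independent schedule. A ball born at step~$b$ is \emph{scheduled to send from bin~$j$} at step $b-1+T_j$. Its \emph{scheduled bin} at a step $t\geq b$ is the least~$j$ such that $b-1+T_j\geq t$.
\end{definition}

Let each ball follow its schedule until the first step at which it is the only sender, and then remove it. Since geometric variables are memoryless, this produces the backoff process. A ball that is present is in its scheduled bin, but a ball also has a scheduled bin after it has escaped.

\begin{observation}\label{obs:schedule}
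Fix a bin~$j$ and a step~$t$.
\begin{enumerate}[(i)]
\item Consider a ball born at a given step $b\leq t$. The probability that it is scheduled to send from bin~$j$ at step~$t$ is $p_j$ times the probability that its scheduled bin at step~$t$ is~$j$. This remains true conditioned on $G_0,\ldots,G_i$, for any $i<j$.
\item Fix an integer $m$ with $1\leq m\leq t$. Among the balls born at steps $t-m+1,\ldots,t$, the expected number scheduled to send from bin~$j$ at step~$t$ is $\lambda\Pr(T_j\leq m)$.
\end{enumerate}
\end{observation}
\begin{proof}
Given $G_0,\ldots,G_{j-1}$, either both events in~(i) are impossible, or they are $\{G_j=g\}$ and $\{G_j\geq g\}$ for some $g\geq1$. Since $\Pr(G_j=g)=p_j\Pr(G_j\geq g)$, item~(i) follows. The expectation in~(ii) is $\sum_{b=t-m+1}^{t}\lambda\Pr(T_j=t-b+1)=\lambda\Pr(T_j\leq m)$.
\end{proof}

Both cases of the proof begin by conditioning on the following event.

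\begin{definition}\label{def:init}
For an integer $n\geq1$, let $\calE_n$ be the event that exactly two balls are born at step~$1$ and that both have $G_0=\cdots=G_{n-1}=1$.
\end{definition}

Equivalently, exactly two balls are born at step~$1$ and they collide with each other at each of the steps $1,\ldots,n$. In particular, on~$\calE_n$ nothing escapes during these steps. The event~$\calE_n$ has positive probability, and it is independent of the births after step~$1$ and of the schedules of those later balls.

\section{Self-jamming intervals and traps}\label{sec:jam}

In this section we show that jamming an interval has a sublinear cost, and we use this to choose the truncation level~$w$.

\begin{definition}\label{def:jam}
An interval~$I$ is \emph{self-jamming} if, at every step of~$I$, at least two balls born during~$I$ are scheduled to send.
\end{definition}

No ball escapes during a self-jamming interval~$I$. Indeed, at the first escape in~$I$, all of the balls born so far in~$I$ would still be present, and at least two of them would send. Also, whether $I$ is self-jamming depends only on the births during~$I$ and on the schedules of those balls. So disjoint intervals are self-jamming independently.

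\begin{lemma}\label{lem:jam}
Fix $\eps>0$. There is a positive integer~$w$ such that every interval of $w$ steps is self-jamming with probability at least $e^{-\eps w}$.
\end{lemma}
\begin{proof}
The probability depends only on the length of the interval, so take $I=\{1,\ldots,w\}$. Let $\calA_t$ be the event that at least two balls are scheduled to send at step~$t$. By Poisson splitting and Observation~\ref{obs:schedule}(ii), the number of balls scheduled to send at step~$t$ is Poisson with mean $\lambda\sum_{j\geq0}\Pr(T_j\leq t)$. This mean is at least $\lambda p_0>0$, and it tends to infinity with~$t$ because every term of the sum tends to~$1$. Hence $\Pr(\calA_t)>0$ for all~$t$, and $\Pr(\calA_t)\to1$.

Classify the balls born during~$I$ by the set of steps of~$I$ at which they are scheduled to send. The $2^w$ class sizes are independent, and the indicators of $\calA_1,\ldots,\calA_w$ are non-decreasing functions of them. By Lemma~\ref{lem:Harris},
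\[
\frac1w\log\Pr(I\text{ is self-jamming})\geq\frac1w\sum_{t=1}^w\log\Pr(\calA_t).
\]
The right-hand side tends to~$0$ as $w\to\infty$, so it is eventually at least~$-\eps$.
\end{proof}

\begin{definition}\label{def:trap}
Let $\eps=\lambda/100$ and fix~$w$ as in Lemma~\ref{lem:jam}. The \emph{truncated weight} of bin~$j$ is $a_j=\min\{W_j,w\}$. For $k\geq0$, let $A_k=\sum_{j=0}^{k-1}a_j$. Bin~$k$ is a \emph{trap} if $W_k>e^{2\eps A_k}$.
\end{definition}

Every $a_j$ is at least~$1$, so $A_k\geq k$.

\section{Infinitely many traps}\label{sec:infinite}

The goal of this section is Corollary~\ref{cor:infinite}. It follows from a lower bound on the expected return time that holds for every send sequence.

\begin{lemma}\label{lem:oneball}
For every integer $k\geq1$, $\E[\tau\mid\calE_1]\geq W_k\,e^{-\eps(w+A_k)}$.
\end{lemma}
\begin{proof}
We condition on~$\calE_1$ throughout. Let $\beta$ be the first of the two balls born at step~$1$, and let $G_0,G_1,\ldots$ be its schedule. Its send from bin~$0$ is a collision, and the conditioning does not affect $G_1,G_2,\ldots$. It is scheduled to send from bins $1,\ldots,k-1$ at the steps $T_1<\cdots<T_{k-1}$, all of which come after step~$1$.

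Cover these steps greedily with disjoint intervals of $w$ steps, starting each interval at the first~$T_j$ that is not yet covered. Let $M$ be the number of intervals used. If two consecutive intervals start at $T_i$ and~$T_j$, then $G_{i+1}+\cdots+G_j\geq w$, and therefore $\sum_{\ell=i+1}^{j}\min\{G_\ell,w\}\geq w$. Summing over consecutive pairs gives
\[
w(M-1)\leq\sum_{\ell=1}^{k-1}\min\{G_\ell,w\}.
\]
Since $\E[\min\{G_\ell,w\}]\leq a_\ell$, we get $\E[wM]\leq w+A_k$.

None of the intervals contains step~$1$. So, given the schedule of~$\beta$, they are all self-jamming with probability at least $e^{-\eps wM}$. In that case $\beta$ reaches bin~$k$ and stays in the system until step~$T_k$, so $\tau\geq T_k\geq G_k$. As $G_k$ is independent of~$M$, Jensen's inequality gives
\[
\E[\tau\mid\calE_1]\geq\E\big[G_k\,e^{-\eps wM}\big]=W_k\,\E\big[e^{-\eps wM}\big]\geq W_k\,e^{-\eps(w+A_k)}.\qedhere
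\]
\end{proof}

\begin{corollary}\label{cor:infinite}
If there are infinitely many traps then $\E[\tau]=\infty$.
\end{corollary}
\begin{proof}
For every trap $k\geq1$, Lemma~\ref{lem:oneball} gives $\E[\tau]\geq\Pr(\calE_1)\,e^{\eps(A_k-w)}\geq\Pr(\calE_1)\,e^{\eps(k-w)}$.
\end{proof}

\section{Finitely many traps}\label{sec:finite}

Throughout this section we assume that there are finitely many traps. The goal is Proposition~\ref{prop:finite}, which says that with positive probability the process never empties. We will bound the noise from below by the difference between two quantities, which are defined as follows.

\begin{definition}\label{def:score}
A step~$s$ is \emph{noisy} if $N_s\geq(2/w)\log s$. For a step $t\geq2$, let $k(t)$ be the least integer~$k$ such that $\lambda A_k\geq24\log t$. If a ball is born at a step in $(t/2,t]$, and its scheduled bin at step~$t$ is some $j<k(t)$, then its \emph{$t$-score} is
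\[
a_jp_j=\min\{1,wp_j\}.
\]
Every other ball has $t$-score~$0$. The \emph{volume}~$V_t$ is the total $t$-score of all balls, whether or not they have escaped. The \emph{loss}~$L_t$ is the total $t$-score of the balls that escape at noisy steps before step~$t$.
\end{definition}

Since $A_k\geq k$, we have $1\leq k(t)\leq1+(24/\lambda)\log t$, so $k(t)=O(\log t)$.

\subsection{Analysis of the volume}

The volume depends only on births and schedules, so it is a weighted sum of independent Poisson variables. The next lemma is the only place where the assumption about traps is used.

\begin{lemma}\label{lem:volume}
Let $t$ be sufficiently large. Then, for every $n\geq1$, $\Pr(V_t<4\log t\mid\calE_n)\leq t^{-2}$.
\end{lemma}
\begin{proof}
Balls born at step~$1$ have $t$-score~$0$, so $V_t$ is independent of~$\calE_n$ and we can drop the conditioning. Write $k=k(t)$. Every $j<k$ has $\lambda A_j<24\log t$, so either bin~$j$ is a trap or $W_j\leq e^{2\eps A_j}\leq\sqrt t$. The finitely many traps also have weight at most~$\sqrt t$, because $t$ is sufficiently large. Thus, for every $j<k$, we have $\E[T_j]\leq k\sqrt t\leq t/4$, and Markov's inequality gives $\Pr(T_j\leq t/2)\geq1/2$.

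Let $Y_j$ be the number of balls born in $(t/2,t]$ whose scheduled bin at step~$t$ is~$j$, so that $V_t=\sum_{j<k}a_jp_jY_j$. By Poisson splitting, the $Y_j$ are independent Poisson variables. By the two parts of Observation~\ref{obs:schedule}, every $j<k$ satisfies
\[
p_j\E[Y_j]=\lambda\Pr(T_j\leq\lceil t/2\rceil)\geq\lambda/2.
\]
Now $a_jp_j\leq1$, and $1-e^{-x}\geq x/2$ for $x\in[0,1]$. Hence
\[
\E\big[e^{-V_t}\big]=\exp\Big(-\sum_{j<k}(1-e^{-a_jp_j})\,\E[Y_j]\Big)
\leq\exp\Big(-\frac12\sum_{j<k}a_jp_j\E[Y_j]\Big)\leq e^{-\lambda A_k/4}\leq t^{-6}.
\]
By Markov's inequality, $\Pr(V_t<4\log t)\leq t^4\,\E[e^{-V_t}]\leq t^{-2}$.
\end{proof}

\subsection{Analysis of the escapes}

The loss is small for two reasons. Escapes at noisy steps are rare, and the unused part of an escaping ball's schedule is independent of everything that has happened so far.

\begin{lemma}\label{lem:loss}
Let $t$ be sufficiently large. Then, for every $n\geq1$, $\Pr(L_t>2\log t\mid\calE_n)\leq2t^{-2}$.
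\end{lemma}
\begin{proof}
Write $k=k(t)$. We reveal the schedules gradually. While a ball is present, we reveal only whether it sends at the current step. When it escapes, from bin~$i$ say, we reveal all of its remaining variables $G_{i+1},G_{i+2},\ldots$. These have played no part in the process, so they still have their original distribution. Let $\calF_s$ be the $\sigma$-field of everything revealed before the sends of step~$s$, including the births at step~$s$. Then $\calF_s$ determines~$N_s$, and it determines~$\calE_n$ if $s>n$.

For $s<t$, let $\xi_s$ be the $t$-score of the ball that escapes at step~$s$, if there is one and $s$ is noisy. Otherwise let $\xi_s=0$. Then $\xi_s\in[0,1]$ is determined by~$\calF_{s+1}$, and $L_t=\sum_{s<t}\xi_s$. We have $\xi_s=0$ for $s\leq t/2$, by the definition of the score. On~$\calE_n$ we also have $\xi_s=0$ for $s\leq n$. So fix~$s$ with $\max\{n,t/2\}<s<t$.

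We first bound the probability of an escape. Given~$\calF_s$, the number~$S$ of senders at step~$s$ is a sum of independent Bernoulli variables whose means add up to~$N_s$. A Bernoulli variable~$B$ with mean~$p$ has $\E[2^{-B}]=1-p/2\leq e^{-p/2}$. So, if $s$ is noisy,
\begin{equation}\label{eq:escape}
\Pr(S=1\mid\calF_s)\leq2\,\E[2^{-S}\mid\calF_s]\leq2e^{-N_s/2}\leq2s^{-1/w}\leq4t^{-1/w}.
\end{equation}

We next bound the score of the escaping ball. Condition on~$\calF_s$ and on the sends at step~$s$, and suppose that a ball escapes from bin~$i$. Its scheduled bin at step~$t$ is greater than~$i$. For each $j>i$, it is scheduled to send from bin~$j$ at step $s+G_{i+1}+\cdots+G_j$. By Observation~\ref{obs:schedule}(i), its scheduled bin at step~$t$ is therefore~$j$ with probability $W_j\Pr(G_{i+1}+\cdots+G_j=t-s)$. In that case its $t$-score is at most $a_jp_j$, and it is~$0$ unless $j<k$. So, whatever the value of~$i$, its expected $t$-score is at most $h(t-s)$, where
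\[
h(u)=\sum_{0\leq i<j<k}a_j\Pr(G_{i+1}+\cdots+G_j=u).
\]
The function~$h$ is deterministic. There are at most $k^2$ pairs $(i,j)$ and each $a_j\leq w$, so $\sum_{u\geq1}h(u)\leq wk^2$.

Combining this bound with~\eqref{eq:escape} gives $\E[\xi_s\mid\calF_s]\leq4t^{-1/w}h(t-s)$. (If $s$ is not noisy then this holds because $\xi_s=0$.) Since $e^x\leq1+2x$ for $x\in[0,1]$, it follows that
\[
\E[e^{\xi_s}\mid\calF_s]\leq\exp\big(8t^{-1/w}h(t-s)\big).
\]
Applying this for each~$s$ in turn, from the largest to the smallest, we obtain
\[
\E[e^{L_t}\mid\calE_n]\leq\exp\big(8wk^2t^{-1/w}\big).
\]
The right-hand side does not depend on~$n$. It is at most~$2$ for sufficiently large~$t$, since $w$ is a constant and $k=O(\log t)$. The lemma now follows from Markov's inequality.
\end{proof}

\subsection{Combining the two bounds}

\begin{proposition}\label{prop:finite}
If there are finitely many traps then $\Pr(\tau=\infty)>0$.
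\end{proposition}
\begin{proof}
Choose $n\geq4$ so that Lemmas~\ref{lem:volume} and~\ref{lem:loss} apply to every $t>n$. Then $\sum_{t>n}3t^{-2}\leq3/n<1$. By a union bound, there is a positive probability that $\calE_n$ occurs and that
\begin{equation}\label{eq:good}
V_t-L_t\geq2\log t\quad\text{for all }t>n.
\end{equation}
Suppose that this happens. We show by induction that every step $t>n$ is noisy. Nothing escapes during steps $1,\ldots,n$, and the steps strictly between $n$ and~$t$ are noisy by the inductive hypothesis. So every escape before step~$t$ is at a noisy step, and the total $t$-score of the balls present at step~$t$ is exactly $V_t-L_t$. The $t$-score of a present ball is at most $w$ times its send probability. Thus \eqref{eq:good} gives $wN_t\geq2\log t$, which completes the induction.

No ball scores more than~$1$, so \eqref{eq:good} also shows that at least two balls are present at every step $t>n$. At most one of them escapes, so the system is non-empty after that step. After each of the steps $1,\ldots,n$ it contains the two balls born at step~$1$. Hence $\tau=\infty$.
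\end{proof}

\section{Main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:goal}]
Given $\p$ and $\lambda>0$, define traps as in Definition~\ref{def:trap}. If there are infinitely many then $\E[\tau]=\infty$ by Corollary~\ref{cor:infinite}. If there are finitely many then $\E[\tau]=\infty$ by Proposition~\ref{prop:finite}. In both cases the empty state is not positive recurrent.
\end{proof}

\begin{remark}\label{rem:states}
It follows, much as in \cite[Section~2.4]{GL}, that no vector of bin populations is a positive recurrent state. Suppose first that $p_j<1$ for infinitely many~$j$. Then the empty state can be reached from every state: with no births, each ball that does not escape can stop at the first bin with $p_j<1$ that it meets, and the balls can then send one at a time. So a positive recurrent state would make the empty state positive recurrent. Otherwise, $\prod_jp_j>0$. Then, from any state, there is a positive probability that two newborn balls collide with each other at every step forever, so every state is transient.
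\end{remark}

\section{Discussion}\label{sec:discussion}

When there are finitely many traps, our proof shows that the empty state is transient. When there are infinitely many, it shows that a ball born at step~$1$ has infinite expected delay, which does not rule out null recurrence. In this respect the long argument of~\cite{GL} gives extra information, since it proves transience for some send sequences whose noise collapses infinitely often. Goldberg and Lapinskas ask whether every backoff process is transient, and we have not answered that question.

Another open question, due to Kelly~\cite{Kelly}, is whether there is a stable \emph{acknowledgement-based} protocol. In such a protocol the schedule of a ball may have an arbitrary distribution. The idea of covering the sends of one ball by self-jamming intervals does not rely on geometric waiting times. Section~\ref{sec:finite} does rely on them, both to turn score into noise and to control the balls that have escaped, so that is the part of the proof that an extension would have to replace.

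\begin{thebibliography}{99}

\bibitem{Aldous}
D.~J. Aldous.
Ultimate instability of exponential back-off protocol for acknowledgment-based transmission control of random access communication channels.
\emph{IEEE Transactions on Information Theory}, 33(2):219--223, 1987.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press, 2013.

\bibitem{CCDKPP}
Z.~Cai, K.~Chen, S.~Du, T.~Kopelowitz, S.~Pettie and B.~Plosk.
Contention resolution, with and without a global clock.
arXiv:2602.12070, 2026.

\bibitem{GJKP}
L.~A. Goldberg, M.~Jerrum, S.~Kannan and M.~Paterson.
A bound on the capacity of backoff and acknowledgment-based protocols.
\emph{SIAM Journal on Computing}, 33(2):313--331, 2004.

\bibitem{GL-old}
L.~A. Goldberg and J.~Lapinskas.
Instability of backoff protocols with arbitrary arrival rates.
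In \emph{Proceedings of SODA 2023}. Full version: arXiv:2203.17144.

\bibitem{GL}
L.~A. Goldberg and J.~Lapinskas.
The instability of all backoff protocols.
arXiv:2602.21315, 2026. Section numbers refer to the version of July 2026.

\bibitem{Harris}
T.~E. Harris.
A lower bound for the critical probability in a certain percolation process.
\emph{Proceedings of the Cambridge Philosophical Society}, 56(1):13--20, 1960.

\bibitem{HLR}
J.~H\r{a}stad, T.~Leighton and B.~Rogoff.
Analysis of backoff protocols for multiple access channels.
\emph{SIAM Journal on Computing}, 25(4):740--774, 1996.

\bibitem{Kelly}
F.~P. Kelly.
Stochastic models of computer communication systems.
\emph{Journal of the Royal Statistical Society, Series B}, 47(3):379--395, 1985.

\bibitem{KM}
F.~P. Kelly and I.~M. MacPhee.
The number of packets transmitted by collision detect random access schemes.
\emph{Annals of Probability}, 15(4):1557--1568, 1987.

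\end{thebibliography}

\end{document}
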